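\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\lL}{\ell_{\mathrm{L}}}
\newcommand{\lR}{\ell_{\mathrm{R}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Operator growth bounds, one gate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Lucas proved that the commutator $[A(t),B]$ of two local operators is bounded, in every Schatten norm, by a weighted count of the irreducible paths that join them. We give a short proof of this theorem, with the same paths and the same constants. We first prove the bound for quantum circuits, by deleting the first gate that touches the target and inducting on the number of gates. The Hamiltonian bound is the Trotter limit. The argument uses no resummation, no Duhamel expansion and no integrals. Passing to circuits also gives a short proof of the second theorem of Chen and Lucas, on the averaged out-of-time-ordered correlator in zero-mean random ensembles.
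\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Operator Growth Along Paths}

Suppose that we disturb one degree of freedom $i$ in a quantum system with Hamiltonian $H=\sum_X H_X$. How soon can another degree of freedom $j$ notice? The Lieb-Robinson theorem \cite{LR,HK} answers by bounding the commutator $[A_i(t),B_j]$. Its traditional proofs sum over walks of overlapping terms $H_X$, including walks that double back on themselves. Chen and Lucas \cite{CL} showed that such walks can be discarded:
\begin{equation}
\frac{\norm{[A_i(t),B_j]}}{2\norm{A_i}\norm{B_j}}\le \sum_{\Gamma}\frac{(2|t|)^{\ell(\Gamma)}}{\ell(\Gamma)!}\prod_{X\in\Gamma}\norm{H_X}. \label{eq:intro}
\end{equation}
Here $\Gamma$ runs over the \emph{irreducible} paths from $i$ to $j$, in which only consecutive terms overlap, and $\ell(\Gamma)$ is the number of terms. This is the main theorem of \cite{CL}, where it is Theorem 3. The bound and its method have been applied to power-law interactions \cite{CLpower}, prethermalization \cite{YL}, volume-law tails \cite{MYLZ} and bosons \cite{EL}; see \cite{review} for a review.

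We know of two proofs. The original one sorts the Taylor series of $A_i(t)$ by causal trees, and resums each class with a generalized Schwinger-Karplus identity. A simpler one was found by McDonough, Lemm and Lucas \cite[Appendix A.3]{MLL}, and independently by Rubiliani, Wesle and Wessel \cite{RWW}.\footnote{Our description of \cite{MLL} relies on the accounts in \cite{EL,RWW}.} It iterates Duhamel's formula, comparing at each step with a dynamics chosen according to the previous steps. Both proofs first establish an exact expansion. This is a sum over paths of time-ordered integrals, in which each time interval has its own path-dependent Hamiltonian. Taking norms then gives (\ref{eq:intro}).

\subsection{Summary of this Paper}

The intermediate Hamiltonians and the integrals leave no trace in (\ref{eq:intro}) except for the factor $t^\ell/\ell!$. We prove the theorem without constructing them.

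The idea is to work with a circuit $\CC$, where there is a \emph{first} gate that touches the target region $S$. Let this be gate $k$, let it act on $X_k$, and let $\epsilon_k$ be its distance from the identity. Deleting it changes the evolved operator only to the extent that the operator had already reached $X_k$. So if $D(\CC,S)$ measures how much of the operator reaches $S$, then
\begin{equation}
D(\CC,S)\le D(\CC\text{ without gate }k,\;S)+\epsilon_k\,D(\CC\text{ before gate }k,\;X_k). \label{eq:idea}
\end{equation}
The total weight of irreducible paths obeys the same recursion with equality, since a path either omits gate $k$ or ends with it. Induction on the number of gates finishes the proof for circuits (Lemma~\ref{lem:circuit}). The Trotter limit gives (\ref{eq:intro}), with $1/\ell!$ coming from a binomial coefficient (Theorem~\ref{thm:main}).

This saves three things relative to the iterated Duhamel proof. There is no expansion to formulate, iterate and terminate, because we only compare two numbers. There is no family of restricted evolutions to track, because a circuit with a gate deleted is just another circuit. Finally, the induction is purely algebraic: its one step is the identity $\CU=1+(\CU-1)$. The cost is one use of the Lie product formula.

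Several ingredients are borrowed. Tracing backwards from the target, through the earliest term to reach it, is the idea of \cite{CL}. It appears in recursive form in \cite{Chen,MLL,RWW}, and unrolling (\ref{eq:idea}) would lead to a discrete version of their expansion. Replacing the commutator by a general local linear map follows \cite{RWW}. Changing a circuit one gate at a time is the hybrid argument of quantum complexity theory \cite{BBBV}. Time slicing is used for Lieb-Robinson bounds in \cite{HK}, and gate-by-gate bounds of a different kind appear in \cite{ETR}. Our contribution is the two-term recursion (\ref{eq:idea}) and the proof built on it.

Section~\ref{sec:random} is not needed for the main theorem. There we use circuits to prove the other general bound of \cite{CL}, which concerns random Hamiltonians (Theorem~\ref{thm:random}).

\section{Preparatory Formalism}

\subsection{Operators, Gates and Probes}

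Let $V$ be a finite set of sites and $\mathcal H=\bigotimes_{v\in V}\mathcal H_v$, with each $\mathcal H_v$ finite dimensional. Let
\begin{equation}
H=\sum_{X\in F}H_X .
\end{equation}
Here $F$ is a finite family of nonempty subsets of $V$, called \emph{factors}, and $H_X$ is Hermitian and acts only on $X$. Different factors may have the same underlying set. We write $\CL_XO=\ii[H_X,O]$, $\CL=\sum_X\CL_X$ and $O(t)=\e^{\CL t}O$.

For $1\le p\le\infty$, $\norm{O}_p$ is the Schatten norm, and $\norm{O}=\norm{O}_\infty$. For a linear map $\CK$ on operators, $\norm{\CK}_p$ is the induced norm. The Frobenius norm $\norm{O}_{\mathrm F}$ is proportional to $\norm{O}_2$ and comes from the inner product $(O|O')=\mathrm{tr}(O^\dagger O')/\dim\mathcal H$.

An operator \emph{avoids} $S\subseteq V$ if it has the form $1_S\otimes O'$. The map $\BP_jO=O-1_j\otimes\mathrm{tr}_j(O)/\dim\mathcal H_j$ is the orthogonal projector that removes the part of $O$ avoiding $j$. Throughout, $i\ne j$ are sites and $A_i\neq0$ acts only on $i$. We wish to bound
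\begin{equation}
C_{ij}(t):=\frac{\norm{\BP_jA_i(t)}_{\mathrm F}}{\norm{A_i}_{\mathrm F}},\qquad
\hat C^{(p)}_{ij}(t):=\sup_{B_j}\frac{\norm{[A_i(t),B_j]}_p}{2\norm{A_i}_p\norm{B_j}},
\end{equation}
where $B_j\neq0$ acts only on $j$.

A \emph{gate} on $X$ is a map $\CU O=UOU^\dagger$, with $U$ a unitary acting only on $X$. It preserves every Schatten norm. If $X\cap S=\emptyset$, it sends operators avoiding $S$ to operators avoiding $S$. A \emph{circuit} is a finite list of gates, applied in order. The map $\e^{s\CL_X}$ is a gate on $X$, with $U=\e^{\ii sH_X}$. From $UOU^\dagger-O=(U-1)OU^\dagger+O(U^\dagger-1)$ and $|\e^{\ii x}-1|\le|x|$ we get
\begin{equation}
\norm{\e^{s\CL_X}-1}_p\le 2|s|\,\norm{H_X}. \label{eq:gate}
\end{equation}

A \emph{probe} on $S$ is a linear map that annihilates every operator avoiding $S$. Both $\BP_j$ and $[\,\cdot\,,B_j]$ are probes on $\{j\}$. If $\CU$ is a gate on $X$, then $\CU-1$ is a probe on $X$.

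\subsection{Irreducible Paths}\label{sec:paths}

Call a list of sets \emph{chordless} if two of its entries intersect exactly when they are consecutive. An \emph{irreducible path} from $i$ to $j$ is a sequence of factors $\Gamma=(X_1,\dots,X_\ell)$ such that
\begin{equation}
(\{i\},X_1,\dots,X_\ell,\{j\})\quad\text{is chordless.} \label{eq:chordless}
\end{equation}
We write $\ell(\Gamma)=\ell$, and $\CS_{ji}$ for the set of these paths. No factor can repeat, because its second copy would intersect the predecessor of the first. Hence $\CS_{ji}$ is finite.

In \cite{CL} these paths are defined through causal trees, as follows. Take a word whose letters are factors. The \emph{parent} of a factor $X$ in the word is $i$ if $i\in X$. Otherwise it is the first letter that intersects $X$, provided that this letter precedes every occurrence of $X$. The parent of $j$ is the first letter containing $j$. The word is \emph{creeping} if all its factors have parents, and the parent relation is then its \emph{causal tree}. The paths of \cite{CL} are the branches from $i$ to $j$ in causal trees. The next proposition serves only to confirm that we are proving the same theorem.

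\begin{proposition}
The branches from $i$ to $j$ in causal trees are exactly the elements of $\CS_{ji}$.
\end{proposition}
\begin{proof}
If (\ref{eq:chordless}) holds, the causal tree of the word $X_1\cdots X_\ell$ is the line $i,X_1,\dots,X_\ell,j$. Conversely, suppose this line is a branch of a causal tree. Consecutive entries intersect, and the $X_a$ first appear in the order listed. For $b\ge2$, the parent of $X_b$ is $X_{b-1}$, so $X_b$ contains neither $i$ nor any site of the earlier letters $X_1,\dots,X_{b-2}$. Likewise $j\notin X_1\cup\dots\cup X_{\ell-1}$.
\end{proof}

\section{Non-Random Systems}\label{sec:main}

Here is the main theorem of \cite{CL}.

\begin{theorem}\label{thm:main}
For all $t\in\mathbb R$ and $1\le p\le\infty$,
\begin{equation}
C_{ij}(t),\;\hat C^{(p)}_{ij}(t)\;\le\;\sum_{\Gamma\in\CS_{ji}}\frac{(2|t|)^{\ell(\Gamma)}}{\ell(\Gamma)!}\prod_{X\in\Gamma}\norm{H_X}. \label{eq:main}
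\end{equation}
\end{theorem}

\begin{proof}
The proof has two steps. (\emph{1}) We prove the analogous bound for circuits. (\emph{2}) We apply it to Trotter circuits.

\medskip
\emph{Step 1:} Let $\CC=\CU_m\cdots\CU_1$ be a circuit, where $\CU_k$ is a gate on $X_k$, and put $\epsilon_k=\norm{\CU_k-1}_p$. A \emph{route} to $S\subseteq V$ is a sequence $k_1<\dots<k_\ell$, possibly empty, such that $(\{i\},X_{k_1},\dots,X_{k_\ell},S)$ is chordless. Let $W(\CC,S)$ be the sum of $\epsilon_{k_1}\cdots\epsilon_{k_\ell}$ over all routes to $S$.

\begin{lemma}\label{lem:circuit}
For every circuit $\CC$, every set $S$ and every probe $\CK$ on $S$,
\begin{equation}
\norm{\CK\CC A_i}_p\le\norm{\CK}_p\,\norm{A_i}_p\,W(\CC,S). \label{eq:circuit}
\end{equation}
\end{lemma}

\begin{proof}
We induct on the number of gates. If $i\in S$, the empty route gives $W\ge1$, and (\ref{eq:circuit}) holds because $\CC$ preserves the norm. If $i\notin S$ and no gate touches $S$, then $\CC A_i$ avoids $S$ and the left side is zero. These two cases cover the empty circuit.

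Otherwise, let $\CU_k$ be the first gate that touches $S$. Let $\CC'$ be $\CC$ with this gate deleted, and let $\CC''=\CU_{k-1}\cdots\CU_1$. Then
\begin{equation}
\CK\CC A_i=\CK\CC'A_i+\CK\,\CU_m\cdots\CU_{k+1}\,\big[(\CU_k-1)\,\CC''A_i\big].
\end{equation}
Both $\CC'$ and $\CC''$ are shorter than $\CC$, and $\CU_k-1$ is a probe on $X_k$. By induction,
\begin{equation}
\norm{\CK\CC A_i}_p\le\norm{\CK}_p\,\norm{A_i}_p\,\big[W(\CC',S)+\epsilon_kW(\CC'',X_k)\big].
\end{equation}
The first term in the bracket counts the routes to $S$ in $\CC$ that omit $k$. Appending $k$ to a route to $X_k$ in $\CC''$ gives a route to $S$ that uses $k$, because $S$ meets $X_k$ but meets neither $\{i\}$ nor any earlier gate. So the bracket is at most $W(\CC,S)$.
\end{proof}

\emph{Step 2:} Let $\CC_n$ consist of $n$ identical rounds, each applying the gates $\e^{\CL_Xt/n}$, $X\in F$, in a fixed order. One round and $\e^{\CL t/n}$ are isometries that differ by $\mathrm O(n^{-2})$, so their $n$th powers differ by $\mathrm O(n^{-1})$. This is the Lie product formula, $\CC_n\to\e^{\CL t}$.

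The factors along a route to $\{j\}$ form an irreducible path $\Gamma$. Given $\Gamma$, the route is determined by the rounds $1\le r_1\le\dots\le r_{\ell}\le n$ of its gates, which can be chosen in at most $\binom{n+\ell-1}{\ell}$ ways. By (\ref{eq:gate}),
\begin{equation}
W(\CC_n,\{j\})\le\sum_{\Gamma\in\CS_{ji}}\binom{n+\ell(\Gamma)-1}{\ell(\Gamma)}\left(\frac{2|t|}{n}\right)^{\ell(\Gamma)}\prod_{X\in\Gamma}\norm{H_X}.
\end{equation}
As $n\to\infty$, this finite sum tends to the right side of (\ref{eq:main}). To bound $C_{ij}$, apply Lemma~\ref{lem:circuit} with $p=2$ and $\CK=\BP_j$, for which $\norm{\CK}_2\le1$. To bound $\hat C^{(p)}_{ij}$, apply it with $\CK=[\,\cdot\,,B_j]$, for which $\norm{\CK}_p\le2\norm{B_j}$.
\end{proof}

\section{Random Systems}\label{sec:random}

\subsection{Irreducible Words}

Now let $H=\sum_{X\in F}J_XH_X$. The $H_X$ are fixed, and the $J_X$ are independent real random variables with $\BE[J_X]=0$ and $\BE[J_X^2]=\CJ_X^2<\infty$. We keep the notation $\CL_X=\ii[H_X,\cdot\,]$, so that now $\CL=\sum_XJ_X\CL_X$.

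The bound on $\BE[C_{ij}(t)^2]$ is a sum over words with a marked position,
\begin{equation}
\psi=(X_1\cdots X_{\lR}\,|\,X_{\lR+1}\cdots X_{\lR+\lL}).
\end{equation}
Call $\psi$ \emph{admissible} if it is creeping when read in either direction, and each side of the mark has a letter containing $j$. Then $j$ and each factor of $\psi$ have two parents, one for each direction. The \emph{closure} of $\psi$ is the smallest set of factors that contains the parents of $j$ and all parents, other than $i$, of its own members. An admissible word is \emph{irreducible} if each of its factors occurs exactly twice and lies in the closure. Let $\Psi_{ji}$ be the set of irreducible words.

In the language of \cite[Section 4.2]{CL}, the two causal trees of $\psi\in\Psi_{ji}$ form a causal tree pair $(Q_{\mathrm L},Q_{\mathrm R})$. A causal subtree pair consists of two subtrees on a common set of factors, each containing $i$ and $j$. That set must contain the closure, so there is no proper subtree pair. Thus $(Q_{\mathrm L},Q_{\mathrm R})$ is an irreducible causal tree pair, and $\psi$ is one of its orderings, denoted there by $\Psi(Q_{\mathrm L},Q_{\mathrm R})$. Every term in the bound below is therefore a term in the bound of \cite[Theorem 13]{CL}, and the following theorem implies theirs.\footnote{The estimates in that proof take $\norm{H_X}=1$. We display these norms explicitly.}

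\subsection{Bounding the Averaged Correlator}

\begin{theorem}\label{thm:random}
For all $t\in\mathbb R$,
\begin{equation}
\BE\big[C_{ij}(t)^2\big]\le\sum_{\psi\in\Psi_{ji}}\frac{1}{\lL(\psi)!\,\lR(\psi)!}\prod_{X\in\psi}\big(2t\CJ_X\norm{H_X}\big)^2, \label{eq:random}
\end{equation}
where the product is over the distinct factors of $\psi$.
\end{theorem}

\begin{proof}
(\emph{1}) We split every gate of the Trotter circuit as $1+(\CU-1)$. (\emph{2}) We group the resulting terms so that all but a few gates are reassembled or deleted. Such a partition of subsets into intervals is a device going back to Penrose \cite{Penrose}, and our groups are the discrete counterpart of the classes in \cite{CL}. (\emph{3}) We average and count.

\medskip
\emph{Step 1:} Normalize $\norm{A_i}_{\mathrm F}=1$. Let $\CC_n=\CU_m\cdots\CU_1$ be the Trotter circuit, with gates $\e^{J_X\CL_Xt/n}$. For $k\le m$, put $\CU_{2m+1-k}=\CU_k^{-1}$, and assign it the same factor as $\CU_k$. Since gates are unitary for the Frobenius inner product,
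\begin{equation}
\norm{\BP_j\CC_nA_i}_{\mathrm F}^2=(A_i|\,\CU_{2m}\cdots\CU_{m+1}\,\BP_j\,\CU_m\cdots\CU_1\,|A_i)=\sum_{T\subseteq\{1,\dots,2m\}}Z_T. \label{eq:fold}
\end{equation}
Here $Z_T$ is obtained by replacing $\CU_k$ with $\CE_k:=\CU_k-1$ for $k\in T$, and with $1$ for $k\notin T$. The factors of the gates in $T$, in increasing order, spell a word, which we mark at the position of $\BP_j$.

We claim that $Z_T=0$ unless this word is admissible. Suppose that $k\in T$ has factor $X\not\ni i$, and that no earlier gate of $T$ touches $X$. The earlier $\CE$'s and $\BP_j$ all preserve the space of operators avoiding $X$. So $\CE_k$ acts on such an operator and annihilates it. In the same way, $\BP_j$ gives zero if no earlier gate of $T$ touches $j$. Taking adjoints gives the two conditions for the opposite direction.

\medskip
\emph{Step 2:} The \emph{tests} of a set $K$ of gates are the following subsets of $\{1,\dots,2m\}$:
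\begin{itemize}
\item the set of all gates that touch $j$;
\item for each factor $X$ occurring in $K$, the set of all gates with factor $X$;
\item for each factor $X\not\ni i$ occurring in $K$, the set of all gates that touch $X$.
\end{itemize}
Let $T$ contain a gate that touches $j$. Start from $K=\emptyset$, and repeatedly add to $K$ the first and last elements of $T\cap Q$, for every test $Q$ of $K$. The set at which this stabilizes is the \emph{core} of $T$. A gate $k\notin K$ is \emph{free} for a core $K$ if, for every test $Q\ni k$ of $K$, it lies between the first and last elements of $K\cap Q$.

\begin{lemma}\label{lem:core}
Let $K$ be the core of a set $T_0$ whose word is admissible.
\begin{enumerate}
\item[(a)] The word of $K$ is admissible. Each of its factors lies in its closure and occurs at most twice.
\item[(b)] The sets with core $K$ are exactly the unions of $K$ with a set of free gates.
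\item[(c)] If a factor occurs only once in $K$, no free gate has that factor.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $T\supseteq K$, consider the condition
\begin{equation}
T\cap Q\text{ and }K\cap Q\text{ have the same first and last elements, for every test }Q\text{ of }K. \label{eq:extremes}
\end{equation}
It holds whenever $T$ has core $K$, and in particular for $T_0$. These first and last elements determine the parents of $j$ and of the factors of $K$, and show that $j$ is touched on both sides of the mark. So the word of $K$ is admissible, with the same parents as in $T_0$. A new factor enters the construction only as a parent of $j$ or of a factor already present, so it lies in the closure. A test contains either all or none of the gates with a given factor. Hence each element of $K$ is the first or last gate of $T_0$ with its factor. This proves (a).

Condition (\ref{eq:extremes}) says exactly that all gates of $T\setminus K$ are free. If it holds, then the construction of the core runs identically on $T$ and $T_0$, since on $T_0$ it uses only tests of $K$. This proves (b). For (c), use the test consisting of all gates with that factor.
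\end{proof}

By Step 1, we may restrict (\ref{eq:fold}) to those $T$ whose core is as in Lemma~\ref{lem:core}. By (b) and $1+\CE_k=\CU_k$, the terms with core $K$ add up to a single matrix element $Z_{[K]}$. It has $\CE_k$ at the gates of $K$, $\CU_k$ at the free gates, and $1$ at all other gates.

\medskip
\emph{Step 3:} Put $a_X=2|t|\norm{H_X}/n$. If $X$ occurs twice in $K$, then by (\ref{eq:gate}) its two maps $\CE_k$ have norms whose product is at most $a_X^2J_X^2$. If $X$ occurs once, then by (c) $Z_{[K]}$ depends on $J_X$ only through one $\CE_k$, which we may average first. The map $\CL_X$ is anti-Hermitian with norm at most $2\norm{H_X}$. So $|\e^{\ii x}-1-\ii x|\le x^2/2$ and $\BE[J_X]=0$ give $\norm{\BE[\CE_k]}_2\le a_X^2\CJ_X^2/2$. The free gates and $\BP_j$ have norm at most 1. By independence,
\begin{equation}
\big|\BE[Z_{[K]}]\big|\le\prod_{X\text{ occurring in }K}a_X^2\CJ_X^2 .
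\end{equation}

Fix a word $\psi$ as in (a), with $s$ distinct factors, so that $\lL+\lR\le2s$. There are finitely many such words. Counting rounds on each side of the mark, as in the proof of Theorem~\ref{thm:main}, we see that the cores spelling $\psi$ contribute at most
\begin{equation}
\binom{n+\lL-1}{\lL}\binom{n+\lR-1}{\lR}\frac{1}{n^{2s}}\prod_{X\in\psi}\big(2t\CJ_X\norm{H_X}\big)^2 .
\end{equation}
As $n\to\infty$, this tends to zero unless $\lL+\lR=2s$. In that case $\psi\in\Psi_{ji}$, and the limit is the corresponding term of (\ref{eq:random}). Finally, the left side of (\ref{eq:fold}) is at most 1 and tends to $C_{ij}(t)^2$ for every value of the couplings. Its average therefore tends to $\BE[C_{ij}(t)^2]$.
\end{proof}

\section{Epilogue}

We close with three remarks on the scope of the argument.

(\emph{1}) Lemma~\ref{lem:circuit} uses only three properties of a gate on $X$. It does not increase the norm, it fixes operators avoiding $X$, and it preserves the operators avoiding any set disjoint from $X$. For $p=\infty$, the lemma therefore holds with the same proof for circuits of local quantum channels in the Heisenberg picture. The channels need not be close to the identity or arise from a generator. For continuous dissipative dynamics, the path bound is proved in \cite{RWW}.

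(\emph{2}) We have proved the inequalities of \cite{CL}, and have bypassed the exact expansion of $A_i(t)$. That identity remains useful when the individual terms must be processed further, as they are for bosons \cite{EL}.

(\emph{3}) We have not revisited the estimates of the sum (\ref{eq:random}) on Erd\H{o}s-R\'enyi hypergraphs in \cite{CL}. Stronger bounds on the scrambling time in all-to-all random models were later obtained by other routes \cite{Lucas,Chen}.

\begin{thebibliography}{99}

\bibitem{LR} E.~H. Lieb and D.~W. Robinson. ``The finite group velocity of quantum spin systems'', \textsl{Communications in Mathematical Physics} \textbf{28} 251 (1972).

\bibitem{HK} M.~B. Hastings and T.~Koma. ``Spectral gap and exponential decay of correlations'', \textsl{Communications in Mathematical Physics} \textbf{265} 781 (2006), arXiv:math-ph/0507008.

\bibitem{CL} C.-F. Chen and A.~Lucas. ``Operator growth bounds from graph theory'', \textsl{Communications in Mathematical Physics} \textbf{385} 1273 (2021), arXiv:1905.03682.

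\bibitem{CLpower} C.-F. Chen and A.~Lucas. ``Finite speed of quantum scrambling with long range interactions'', \textsl{Physical Review Letters} \textbf{123} 250605 (2019), arXiv:1907.07637.

\bibitem{YL} C.~Yin and A.~Lucas. ``Prethermalization and the local robustness of gapped systems'', arXiv:2209.11242.

\bibitem{MYLZ} B.~T. McDonough, C.~Yin, A.~Lucas, and C.~Zhang. ``Lieb-Robinson bounds with exponential-in-volume tails'', arXiv:2502.02652.

\bibitem{EL} A.~Elgart and M.~Lemm. ``Lieb-Robinson bounds for Bose-Hubbard Hamiltonians via path expansions'', arXiv:2611.02263.

\bibitem{review} C.-F. Chen, A.~Lucas, and C.~Yin. ``Speed limits and locality in many-body quantum dynamics'', arXiv:2303.07386.

\bibitem{MLL} B.~T. McDonough, M.~Lemm, and A.~Lucas. Preprint (2025), Appendix A.3 and Proposition A.12, as cited in \cite{EL,RWW}.

\bibitem{RWW} C.~Rubiliani, M.~Wesle, and T.~Wessel. ``Lieb-Robinson bounds for irreversible dynamics via adaptive Dyson expansion'', arXiv:2610.12731.

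\bibitem{Chen} C.-F. Chen. ``Concentration of OTOC and Lieb-Robinson velocity in random Hamiltonians'', arXiv:2103.09186.

\bibitem{BBBV} C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani. ``Strengths and weaknesses of quantum computing'', \textsl{SIAM Journal on Computing} \textbf{26} 1510 (1997).

\bibitem{ETR} A.~Eddins, M.~C. Tran, and P.~Rall. ``Lightcone shading for classically accelerated quantum error mitigation'', arXiv:2409.04401.

\bibitem{Penrose} O.~Penrose. ``Convergence of fugacity expansions for classical systems'', in \emph{Statistical Mechanics: Foundations and Applications}, ed.\ T.~A. Bak (Benjamin, 1967).

\bibitem{Lucas} A.~Lucas. ``Non-perturbative dynamics of the operator size distribution in the Sachdev-Ye-Kitaev model'', \textsl{Journal of Mathematical Physics} \textbf{61} 081901 (2020), arXiv:1910.09539.

\end{thebibliography}

\end{document}
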